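\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Guarding Bipartite Plane Graphs by Splitting a Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of edges \emph{guards} a plane graph if its endpoints meet the boundary of every face. Jungeblut and Ueckerdt (2020) showed that the worst case for $n$-vertex quadrangulations lies between $\frac{n-2}{4}$ and $\frac n3$ edges, and left the gap open. We prove two results for all bipartite plane graphs that contain a cycle:
\begin{enumerate}
\item Every perfect matching can be partitioned into two guard sets. Hence $\frac n4$ edges suffice whenever a perfect matching exists, and this is best possible.
\item In general $\frac{3n}{10}$ edges suffice. This improves the bound of $\frac n3$, including for quadrangulations.
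\end{enumerate}
Both rest on a new coloring theorem: for any prescribed matching, the vertices can be 2-colored so that every matching edge is monochromatic and no face is. Whether $\frac n4$ edges always suffice remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Art gallery theorems bound the number of guards needed to watch an object in terms of its size. The first of them, due to Chv\'atal~\cite{Chvatal}, states that $\frac n3$ stationary guards are enough for a polygon with $n$ vertices. O'Rourke~\cite{ORourke} showed that the number drops to $\frac n4$ when each guard may patrol a segment. Bose, Shermer, Toussaint and Zhu~\cite{BSTZ} carried these questions over to polyhedral terrains, where they become questions about the faces of a plane graph.

A \emph{guard set} of a plane graph $G$ is a set $\Gamma$ of edges such that every face, the outer one included, has an endpoint of an edge of $\Gamma$ on its boundary. We write $g(G)$ for the smallest size of a guard set, $n$ for the number of vertices, and $\nu$ for the size of a maximum matching. Graphs are simple unless we call them multigraphs. A forest has one face and needs one edge, so we assume throughout that $G$ contains a cycle. Then the boundary of every face contains a cycle. A \emph{quadrangulation} is a plane graph in which every face is bounded by a 4-cycle. Since $g(G)$ is an integer, every upper bound below may be rounded down.

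Disjoint triangles show that $\frac n3$ edges can be necessary. Everett and Rivera-Campo~\cite{ER} proved that $\frac n3$ edges suffice for triangulations, and Bose, Kirkpatrick and Li~\cite{BKL} proved the same for plane graphs without quadrilateral faces. For arbitrary plane graphs, Biniaz, Bose, Ooms and Verdonschot~\cite{BBOV} obtained the bounds $\frac{3n}{8}$ and $\frac n3+\frac\alpha9$, where $\alpha$ counts the quadrilateral faces. They singled out these faces as the obstacle to the coloring methods.

This led Jungeblut and Ueckerdt~\cite{JU} to study quadrangulations. They proved that $\frac n3$ edges suffice, constructed examples that need $\frac{n-2}{4}$, and posed the gap as an open problem. The bound $\frac n3$ can also be derived, for all bipartite plane graphs, from a 3-coloring theorem of Hoffmann and Kriegel~\cite{HK}. The value $\frac n4$ was known for 2-degenerate quadrangulations~\cite{Jungeblut,JU}.

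We go below $\frac n3$ for all bipartite plane graphs, and we reach the optimal $\frac n4$ for all those with a perfect matching. The arguments of~\cite{ER,BKL,BBOV,JU} choose a coloring first and then take whatever matching its color classes happen to contain. We reverse the order: we fix a maximum matching and find a coloring that keeps all of it. This gives
\[
g(G)\le \frac{n-\nu}{2}.
\]
A short argument gives the complementary bound $g(G)\le\frac{3\nu}{4}$, and the two together give $\frac{3n}{10}$. The same bounds hold, with an easier proof, for plane graphs of girth at least five. Table~\ref{tab:bounds} lists the results. They fall short of a full solution to the problem of Jungeblut and Ueckerdt, because they do not give $\frac n4$ throughout the range $\frac n3<\nu<\frac n2$.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
Graph class & Lower bound & Earlier upper bound & This paper\\ \hline
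Quadrangulations & $\frac{n-2}{4}$ \cite{JU} & $\frac n3$ \cite{JU} & $\frac{3n}{10}$\\ \hline
Bipartite & $\frac n4$ & $\frac n3$ \cite{HK} & $\frac{3n}{10}$\\ \hline
Bipartite, with a perfect matching & $\frac n4$ & $\frac n3$ \cite{HK} & $\frac n4$\\ \hline
Girth at least five & $\frac n5$ & $\frac n3$ \cite{BKL} & $\frac{3n}{10}$\\ \hline
\end{tabular}
\caption{Worst-case size of a guard set. The lower bounds without a reference come from disjoint 4-cycles and disjoint 5-cycles.}
\label{tab:bounds}
\end{table}

\section{Coloring Along a Matching}
\label{sec:coloring}

Let $M$ be a matching of a plane graph $G$. An \emph{$M$-coloring} is a 2-coloring of the vertices in which the two endpoints of each edge of $M$ have the same color and every face has vertices of both colors on its boundary. Such a coloring yields two guard sets, by a construction that goes back to~\cite{ER,BKL}.

\begin{lemma}
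\label{lem:two-sets}
If $G$ has no isolated vertices and has an $M$-coloring, then it has two guard sets whose sizes add up to at most $n-|M|$. If $M$ is perfect, these two sets partition $M$.
\end{lemma}
\begin{proof}
For each color $i$, let $\Gamma_i$ consist of the edges of $M$ of color $i$, together with one incident edge for each unmatched vertex of color $i$. Every vertex of color $i$ is an endpoint of an edge of $\Gamma_i$. Every face has such a vertex, so $\Gamma_i$ is a guard set. The two sets use at most $|M|+(n-2|M|)$ edges in total. If $M$ is perfect, they use only the edges of $M$, each of them once.
\end{proof}

We begin with an easy case, which shows where the difficulty lies. It uses the familiar device of merging the classes of a 4-coloring in pairs.

\begin{lemma}
\label{lem:girth}
If $G$ has girth at least five, then it has an $M$-coloring for every matching $M$.
\end{lemma}
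\begin{proof}
Every face has at least five boundary vertices, so we can choose three of them such that no two are joined by an edge of $M$. Join these three pairwise by non-crossing curves inside the face. Now delete the edges of $G$ outside $M$ and contract those of $M$. The result is a planar multigraph without loops, which has a proper 4-coloring~\cite{AH}. Give both endpoints of each edge of $M$ the color of the contracted vertex. Every face of $G$ now has at least three colors. Merging colors $1,2$ and colors $3,4$ gives an $M$-coloring.
\end{proof}

This proof fails at a quadrilateral face with two edges in $M$, since those two edges are forced to receive different colors. The failure can be real. If $M$ consists of the five edges joining the two pentagons of a pentagonal prism, the forced inequalities form an odd cycle and no $M$-coloring exists. We show that no obstruction of any kind occurs in a bipartite graph.

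First we reduce to quadrangulations. The reduction is standard, but we need it for a fixed embedding.

\begin{lemma}
\label{lem:extend}
Every bipartite plane graph that contains a cycle can be extended to a quadrangulation by adding edges.
\end{lemma}
\begin{proof}
Fix a bipartition, and add edges between its sides for as long as the graph stays simple and plane. Consider a face of the final graph. Its boundary vertices induce a complete bipartite graph, since a missing edge could be drawn inside the face. The boundary contains a cycle, so both sides of this complete bipartite graph have at least two vertices. Neither side has three, because a new vertex placed in the face would then complete a plane $K_{3,3}$. Hence the boundary is a 4-cycle.
\end{proof}

Jungeblut and Ueckerdt~\cite{JU} color a quadrangulation by taking a 2-factor of its dual. We also work in the dual, but we must avoid the edges that cross $M$, and deleting them can leave vertices of degree two. The theorems of Petersen and of Fleischner~\cite{Fleischner} on even factors then no longer apply, so we use the exact criterion of Lov\'asz. For disjoint vertex sets $A$ and $B$ of a multigraph, let $e(A,B)$ denote the number of edges between them. The following is the case of his parity factor theorem in which the degree bounds are constant and even.

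\begin{lemma}[Lov\'asz~\cite{Lovasz}; see also~\cite{AK}]
\label{lem:lovasz}
Let $D$ be a multigraph and let $0\le a\le b$ be even integers. Then $D$ has a spanning subgraph whose degrees are all even and lie between $a$ and $b$ if and only if, for all disjoint $S,T\subseteq V(D)$,
\[
b|S|-a|T|+\sum_{x\in T}\deg_{D-S}(x)\ \ge\ q(S,T).
\]
Here $q(S,T)$ is the number of components $C$ of $D-(S\cup T)$ for which $e(C,T)$ is odd.
\end{lemma}

Write $q(T)$ for $q(\emptyset,T)$ and $d(x)$ for $\deg_D(x)$. When the degrees are small, only the sets $T$ matter.

\begin{corollary}
\label{cor:criterion}
Let $D$ be a multigraph of maximum degree at most four, and suppose that
\begin{equation}
\label{eq:criterion}
q(T)\le\sum_{x\in T}\bigl(d(x)-2\bigr)
\end{equation}
for every $T\subseteq V(D)$. Then $D$ has a spanning subgraph in which every degree is $2$ or $4$.
\end{corollary}
\begin{proof}
We apply Lemma~\ref{lem:lovasz} with $a=2$ and $b=4$. Let $S$ and $T$ be disjoint, and let $W$ be the set of remaining vertices. A component of $D-(S\cup T)$ with no edge to $S$ is also a component of $D-T$. Therefore $q(S,T)\le q(T)+e(S,W)$. The degree bound gives $e(S,W)\le 4|S|-e(S,T)$. Combining these with~\eqref{eq:criterion}, we get
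\[
q(S,T)\le 4|S|-e(S,T)+\sum_{x\in T}\bigl(d(x)-2\bigr)
=4|S|-2|T|+\sum_{x\in T}\deg_{D-S}(x).\qedhere
\]
\end{proof}

The main step is to verify~\eqref{eq:criterion}. The idea is that a violation would force a subgraph of the quadrangulation to contain more matching edges than its vertices can support.

\begin{lemma}
\label{lem:main}
Let $Q$ be a quadrangulation and $M$ a matching of $Q$. Let $D$ be the dual multigraph of $Q$ with the edges dual to $M$ removed. Then~\eqref{eq:criterion} holds for every $T\subseteq V(D)$.
\end{lemma}
\begin{proof}
The vertices of $D$ are the faces of $Q$, and a face $f$ has exactly $4-d(f)$ edges in $M$. Suppose that some set violates~\eqref{eq:criterion}, and let $T$ be a smallest one. Since $q(\emptyset)=0$, the set $T$ is not empty. We call a component $C$ of $D-T$ \emph{odd} if $e(C,T)$ is odd.

Partition the faces of $Q$ into \emph{regions}: each face in $T$ is a region by itself, and each component of $D-T$ is a region. Let $H$ be the plane subgraph formed by those edges of $Q$ whose two sides lie in different regions, together with their endpoints. Deleting the other edges of $Q$ merges exactly the faces that lie in a common region, so the faces of $H$ are the regions. All four edges of a face in $T$ belong to $H$. Moreover,
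\begin{equation}
\label{eq:borders}
\text{every edge of $H$ that is not in $M$ borders a face in $T$.}
\end{equation}
Indeed, an edge outside $M$ between two faces outside $T$ places both faces in the same component of $D-T$.

We first show that $H$ is connected. If it is not, there is a simple closed curve $\gamma$ that avoids $H$ and has edges of $H$ on both sides. It lies within a single region $R$. A face in $T$ is bounded by a single cycle, so $R$ is not one of these faces and must be a component of $D-T$. Every other region lies on one side of $\gamma$, and regions on opposite sides share no edge.

Let $T_1$ and $T_2$ be the sets of faces of $T$ on the two sides of $\gamma$. Every edge of $H$ separates two different faces of $H$, so it lies on a cycle of $H$. That cycle has an edge outside $M$. By~\eqref{eq:borders}, both $T_1$ and $T_2$ are therefore non-empty.

A component $C\ne R$ of $D-T$ on side $i$ sends all of its outgoing edges in $D$ to $T_i$. So it is also a component of $D-T_i$, and $e(C,T_i)=e(C,T)$. The component of $D-T_i$ that contains $R$ consists of $R$ and possibly some regions on the other side, so it sends exactly $e(R,T_i)$ edges to $T_i$. If $e(R,T)=e(R,T_1)+e(R,T_2)$ is odd, then one of the two terms is odd. It follows that
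\[
q(T)\le q(T_1)+q(T_2).
\]
By the choice of $T$, both $T_1$ and $T_2$ satisfy~\eqref{eq:criterion}. Then so does $T$, a contradiction. Hence $H$ is connected.

Now put $q=q(T)$ and $\Delta=\sum_{f\in T}d(f)$, and let $\mu$ be the number of edges of $M$ in $H$. We bound $\mu$ from both sides.

By~\eqref{eq:borders}, $H$ has at most $\mu+\Delta$ edges. It has at least $|T|+q$ faces. Since $M$ is a matching, it has at least $2\mu$ vertices. Euler's formula gives $2\mu\le(\mu+\Delta)-(|T|+q)+2$, that is,
\begin{equation}
\label{eq:upper}
\mu\le\Delta-|T|-q+2 .
\end{equation}

For the lower bound, we count the $2\mu$ sides of these matching edges region by region. The faces in $T$ account for $4|T|-\Delta$ of them. A component $C$ of $D-T$ is a union of quadrilaterals, so it is bordered by an even number of edges of $H$: four for each of its faces, minus two for each edge with both sides in $C$. Exactly $e(C,T)$ of the bordering edges lie outside $M$. Thus every odd component is bordered by at least one edge of $M$ in $H$, and
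\begin{equation}
\label{eq:lower}
2\mu\ge 4|T|-\Delta+q .
\end{equation}

Together, \eqref{eq:upper} and~\eqref{eq:lower} give $3q\le 3(\Delta-2|T|)+4$, and hence $q\le\Delta-2|T|+1$. Finally, the number of edges of $D$ that leave $T$ has the same parity as $\Delta$. It also equals $\sum_C e(C,T)$, which has the same parity as $q$. So $q\equiv\Delta\pmod 2$, and therefore $q\le\Delta-2|T|$. This says that $T$ satisfies~\eqref{eq:criterion}, a contradiction.
\end{proof}

We can now prove the coloring theorem.

\begin{theorem}
\label{thm:coloring}
Every bipartite plane graph $G$ that contains a cycle has an $M$-coloring for every matching $M$.
\end{theorem}
\begin{proof}
Extend $G$ to a quadrangulation $Q$ by Lemma~\ref{lem:extend}. Then $M$ is also a matching of $Q$. By Lemma~\ref{lem:main} and Corollary~\ref{cor:criterion}, there is a set $J$ of edges of $Q$, disjoint from $M$, that contains two or four edges of every face.

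Each cycle of $Q$ is the symmetric difference of the boundaries of the faces inside it, so it contains an even number of edges of $J$. We may therefore fix a root and color each vertex by the parity of the number of edges of $J$ on any path to the root. The edges whose endpoints differ in color are exactly those of $J$. Consequently, every edge of $M$ is monochromatic, and no face of $Q$ is.

Each face of $G$ contains a face of $Q$, whose four vertices lie on the boundary of that face of $G$. So no face of $G$ is monochromatic either.
\end{proof}

\section{Large Matchings}
\label{sec:large}

Applying the coloring theorem to a maximum matching gives our first bound.

\begin{theorem}
\label{thm:large}
Let $G$ be a plane graph that contains a cycle and is bipartite or has girth at least five. Then $g(G)\le\frac{n-\nu}{2}$. Furthermore, every perfect matching of $G$ can be partitioned into two guard sets, so $g(G)\le\frac n4$ if $G$ has a perfect matching.
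\end{theorem}
\begin{proof}
Deleting isolated vertices lowers $n$ and changes neither $\nu$ nor the guard sets, so assume that there are none. Let $M$ be any maximum matching. By Theorem~\ref{thm:coloring} or Lemma~\ref{lem:girth}, $G$ has an $M$-coloring. The claims now follow from Lemma~\ref{lem:two-sets} by taking the smaller of its two guard sets.
\end{proof}

The bound $\frac n4$ is attained by $\frac n4$ disjoint 4-cycles drawn side by side. It is also tight up to one edge for quadrangulations with a perfect matching, as a small variation on the construction of~\cite{JU} shows. Draw $K_{2,2k+2}$ with one side $\{s,t\}$ and with the other side in the cyclic order $a_1,c_1,\dots,a_k,c_k,x,y$. Into each face $sa_itc_i$ insert two vertices $b_i$ and $d_i$, both adjacent to $a_i$ and $c_i$. The result is a quadrangulation with $n=4k+4$ vertices. The edges $sx$, $ty$, $a_ib_i$ and $c_id_i$ form a perfect matching. No edge touches two of the faces $a_ib_ic_id_i$, so $k=\frac n4-1$ edges are necessary.

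A perfect matching alone does not give $\frac n4$. An edge of the octahedron misses two of its faces, so disjoint octahedra need $\frac n3$ edges.

In a bipartite plane graph, only vertices of small degree can make a maximum matching far from perfect. This gives a bound that can be read off the degree sequence.

\begin{corollary}
\label{cor:degrees}
Let $G$ be a bipartite plane graph that contains a cycle, and put $\sigma=\sum_v\max\{0,4-\deg v\}$. Then $g(G)\le\frac n4+\frac\sigma8$. In particular, a quadrangulation of maximum degree at most four can be guarded by $\frac n4+1$ edges.
\end{corollary}
\begin{proof}
Let $A$ be one side of the bipartition. By the deficiency version of Hall's theorem, some $Y\subseteq A$ satisfies $|A|-\nu=|Y|-|N(Y)|$. The subgraph induced by $Y\cup N(Y)$ is bipartite and planar, so $\sum_{v\in Y}\deg v\le 2|Y|+2|N(Y)|$. Hence
\[
2(|A|-\nu)\le\sum_{v\in Y}(4-\deg v)\le\sum_{v\in A}\max\{0,4-\deg v\}.
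\]
Adding the inequalities for the two sides gives $n-2\nu\le\frac\sigma2$. By Theorem~\ref{thm:large},
\[
g(G)\le\frac n4+\frac{n-2\nu}{4}\le\frac n4+\frac\sigma8 .
\]
A quadrangulation has $2n-4$ edges, so $\sigma=8$ when no degree exceeds four.
\end{proof}

\section{Small Matchings}
\label{sec:small}

Theorem~\ref{thm:large} weakens as $\nu$ decreases. In that range we can use the matching differently. It touches every face twice, which allows us to discard a quarter of it.

\begin{theorem}
\label{thm:small}
Let $G$ be a triangle-free plane graph that contains a cycle. Then every maximal matching $M$ of $G$ contains a guard set of size at most $\frac{3|M|}{4}$. In particular, $g(G)\le\frac{3\nu}{4}$.
\end{theorem}
\begin{proof}
Take a face and a cycle $Z$ in its boundary. Since $M$ is maximal, every edge of $Z$ has a matched endpoint. We claim that $Z$ meets at least two edges of $M$. Otherwise, the endpoints of a single edge $xy\in M$ cover all edges of $Z$. As $Z$ has length at least four, it is then a 4-cycle with $x$ and $y$ opposite, and $xy$ lies in a triangle. This proves the claim.

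In each face, draw a curve between two boundary vertices that belong to different edges of $M$. Keep only these curves and the edges of $M$, and contract the latter. We obtain a planar multigraph without loops whose vertices are the edges of $M$. Color it properly with four colors~\cite{AH} and discard a largest color class. Every face is touched by two edges of $M$ of different colors, and at least one of them remains.
\end{proof}

This bound is also best possible for bipartite graphs. Replace each edge of a plane $K_4$ by two paths of length two that together bound a quadrilateral face. The resulting graph has $\nu=4$, and each of its edges contains exactly one vertex of the $K_4$. Any two edges therefore miss two such vertices $p$ and $p'$. They also miss the common neighbors of $p$ and $p'$, so the quadrilateral between $p$ and $p'$ is unguarded. Thus three edges are necessary, and disjoint copies give arbitrarily large examples.

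The matching number cancels when we combine the two bounds.

\begin{theorem}
\label{thm:3n10}
Let $G$ be a plane graph that contains a cycle and is bipartite or has girth at least five. Then $g(G)\le\frac{3n}{10}$. In particular, every quadrangulation can be guarded by at most $\frac{3n}{10}$ edges. If $\nu\le\frac n3$, then $\frac n4$ edges suffice.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:large} gives $2g(G)\le n-\nu$, and Theorem~\ref{thm:small} gives $\frac43g(G)\le\nu$. Their sum is $\frac{10}{3}g(G)\le n$. The last claim follows directly from Theorem~\ref{thm:small}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Quadrilateral faces obstruct the earlier coloring arguments, but in bipartite graphs they do not stand in the way of a bound well below $\frac n3$. Euler's formula leaves just enough room to make an arbitrary matching monochromatic while keeping both colors on every face. This determines the worst case exactly for bipartite plane graphs with a perfect matching, and it lowers the general bound to $\frac{3n}{10}$.

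The two bounds $\frac{n-\nu}{2}$ and $\frac{3\nu}{4}$ meet at $\nu=\frac{2n}{5}$. The loss in the first comes entirely from unmatched vertices: each costs one edge across the two guard sets, whereas a bound of $\frac n4$ allows only half an edge. We know of no bipartite plane graph with a cycle that needs more than $\frac n4$ edges, and deciding whether one exists is the main remaining question. We also do not know whether Theorem~\ref{thm:large} extends to all triangle-free plane graphs. The pentagonal prism shows that Theorem~\ref{thm:coloring} does not, so a proof along these lines would have to choose its matching with care.

\begin{thebibliography}{99}

\bibitem{AK}
J.~Akiyama and M.~Kano.
\emph{Factors and Factorizations of Graphs}.
Lecture Notes in Mathematics 2031, Springer, 2011.

\bibitem{AH}
K.~Appel and W.~Haken.
\emph{Every Planar Map is Four Colorable}.
Contemporary Mathematics 98, American Mathematical Society, 1989.

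\bibitem{BBOV}
A.~Biniaz, P.~Bose, A.~Ooms, and S.~Verdonschot.
Improved bounds for guarding plane graphs with edges.
\emph{Graphs and Combinatorics}, 35(2):437--450, 2019. arXiv:1804.07150.

\bibitem{BKL}
P.~Bose, D.~Kirkpatrick, and Z.~Li.
Worst-case-optimal algorithms for guarding planar graphs and polyhedral surfaces.
\emph{Computational Geometry}, 26(3):209--219, 2003.

\bibitem{BSTZ}
P.~Bose, T.~Shermer, G.~Toussaint, and B.~Zhu.
Guarding polyhedral terrains.
\emph{Computational Geometry}, 7:173--185, 1997.

\bibitem{Chvatal}
V.~Chv\'atal.
A combinatorial theorem in plane geometry.
\emph{Journal of Combinatorial Theory, Series B}, 18:39--41, 1975.

\bibitem{ER}
H.~Everett and E.~Rivera-Campo.
Edge guarding polyhedral terrains.
\emph{Computational Geometry}, 7:201--203, 1997.

\bibitem{Fleischner}
H.~Fleischner.
Spanning Eulerian subgraphs, the splitting lemma, and Petersen's theorem.
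\emph{Discrete Mathematics}, 101:33--37, 1992.

\bibitem{HK}
F.~Hoffmann and K.~Kriegel.
A graph-coloring result and its consequences for polygon-guarding problems.
\emph{SIAM Journal on Discrete Mathematics}, 9(2):210--224, 1996.

\bibitem{Jungeblut}
P.~Jungeblut.
\emph{Edge Guarding Plane Graphs}.
Master's thesis, Karlsruhe Institute of Technology, 2019.

\bibitem{JU}
P.~Jungeblut and T.~Ueckerdt.
Guarding quadrangulations and stacked triangulations with edges.
In \emph{Graph-Theoretic Concepts in Computer Science (WG 2020)}. arXiv:2006.13722.

\bibitem{Lovasz}
L.~Lov\'asz.
The factorization of graphs. II.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 23:223--246, 1972.

\bibitem{ORourke}
J.~O'Rourke.
Galleries need fewer mobile guards: a variation on Chv\'atal's theorem.
\emph{Geometriae Dedicata}, 14:273--283, 1983.

\end{thebibliography}

\end{document}
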